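\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Lifting Brill--Noether divisors on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Baker's Brill--Noether existence conjecture for finite graphs cannot be
obtained by specializing linear series from algebraic curves. For all odd $r$ and $d$
with $\rho(g,r,d)=0$ and $g>0$, we exhibit a graph of genus $g$ having divisors of degree
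$d$ and rank at least $r$, none of which lifts to a $g^r_d$ on any curve. We deduce that
no harmonic morphism of degree $g/2+1$ from a modification of this graph to a tree has
integral fibers.
\end{abstract}

\maketitle

\noindent MSC (2020): 14H51, 14T20, 05C57.

\noindent Keywords: Brill--Noether theory, finite graph, tropical curve, specialization.

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field. By
the existence theorem of Brill--Noether theory, $X$ carries a linear series of degree $d$
and dimension $r$, a $g^r_d$, as soon as
\[
\rho(g,r,d):=g-(r+1)(g-d+r)\geq 0 .
\]
In particular, $X$ has a pencil of degree at most $\lceil g/2\rceil+1$.

Consider instead a finite graph $G$ of genus $g$, with the divisor theory of Baker and
Norine \cite{BN}. In \cite[Conj. 3.9(1), 3.10(1)]{B} Baker conjectured that both
statements hold for $G$. He proved them for the associated tropical curve $\Gamma$, and
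for a suitable subdivision of $G$, by choosing a curve with skeleton $\Gamma$ and
specializing a $g^r_d$ from it; see \cite[Thms. 3.12, 3.20]{B}. The class obtained in this
way gives a divisor on $G$ itself only if it is \emph{integral}, that is, represented by a
divisor supported on the vertices.

Caporaso proposed in \cite{C} a proof of the conjecture by specialization from a regular
smoothing of a nodal curve with dual graph $G$. That proof has a gap (see \cite{BJ}), and
the conjecture is still open; see \cite{M} and \cite{MP} for recent accounts. It was
proved in genus at most $5$ by Atanasov and Ranganathan in \cite{AR}, and, in degree $g-1$
and up to a constant factor, for several families of expanders by Manjunath in \cite{M}.
For $r=1$ there is a second source of divisors on $\Gamma$: Draisma and Vargas construct in
\cite{DV} and \cite{V} harmonic morphisms of degree $\lceil g/2\rceil+1$ from
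modifications of $\Gamma$ to trees. Once more, what is missing is the integrality of the
fibers.

This leaves the following problem. \emph{Given $G$ and $\rho(g,r,d)\geq 0$, can one always
choose the curve and the $g^r_d$, or the harmonic morphism, so that the resulting class is
integral?} A positive answer would prove Baker's conjecture. Individual divisors which do
not lift have been found by various authors, for instance by Luo (see \cite{ABBR2}) and by
Cartwright in \cite{Car}. Van Dobben de Bruyn, Smit and van der Wegen showed in \cite{DSW}
that the gonality of $G$ may exceed that of $\Gamma$. These results do not decide the
problem, where $\rho\geq 0$ and a single liftable divisor on a single curve would suffice.

In this paper we answer it in the negative, in every odd rank. For each positive multiple
$g$ of $4$ we define a graph $G_g$ of genus $g$. Let $r$ and $d$ be odd, with
$\rho(g,r,d)=0$. In Theorem~\ref{main} we prove that no $g^r_d$ on a curve with skeleton
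$G_g$ specializes to an integral class, even after subdividing all edges into the same odd
number of parts. There is no restriction on the residue characteristic, nor on the genus
of the curve. As a consequence, no regular smoothing of a nodal curve with dual graph
$G_g$ has a $g^r_d$ over its field of definition (Corollary~\ref{dvr}), and no harmonic
morphism of degree $g/2+1$ to a tree has integral fibers (Corollary~\ref{harm}).

We do not decide Baker's conjecture itself. In fact $G_g$ has the divisors that it
predicts for these $r$ and $d$ (Proposition~\ref{exist}). Thus any proof of the conjecture
must produce divisors that do not come from algebraic curves.

The graph $G_g$ is a chain of graphs of genus $2$, with a cycle at each end. We follow a
linear series along the chain, in the manner of Eisenbud and Harris \cite{EH} and of Cools,
Draisma, Payne and Robeva \cite{CDPR}. On a piece of genus $2$ the tropical conditions have
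a whole interval of solutions, as on the loop of loops of Lim, Payne and Potashnik
\cite{LPP}. A form of Speyer's well-spacedness condition \cite{S} allows only the mid-point
of this interval to lift, and our edge lengths make the mid-point non-integral. An integral
class would therefore give a domino tiling of a rectangle with even sides and two opposite
corners removed, which is impossible. The same parity condition appears over the real
numbers, in the work of Eremenko and Gabrielov \cite{EG} on the Wronski map; see also
Levinson and Purbhoo \cite{LP} for the role of dominoes there.

\section{Preliminaries}

\subsection{Graphs and tropical curves}
Graphs are finite, connected and without loops; multiple edges are allowed. Given a graph
$G$, we let $\Gamma$ be the tropical curve obtained by giving length $1$ to every edge. A
\emph{rational function} on $\Gamma$ is a continuous piecewise linear function $F$ with
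integer slopes. We write $\ord_p(F)$ for the sum of its outgoing slopes at $p$, and
$\dv(F)=\sum_p\ord_p(F)p$. Linear equivalence is denoted by $\sim$.

Let $n\geq 1$. A point of $\Gamma$ is \emph{$n$-integral} if its distance from the vertices
lies in $\frac1n\ZZ$. A divisor is $n$-integral if the points in its support are, and a
class is $n$-integral if it contains such a divisor. For $n=1$ we say \emph{integral}. The
$n$-integral divisors are the divisors of the graph obtained by dividing each edge of $G$
into $n$ parts, and two of them are equivalent on that graph if and only if they are
equivalent on $\Gamma$.

A divisor $D$ on $G$ has \emph{rank} at least $r$ if $D-E$ is equivalent to an effective
divisor for every effective $E$ on $G$ of degree $r$. By the Riemann--Roch theorem of
\cite{BN}, a divisor whose degree is at least the genus is equivalent to an effective one.

Let $B\subset\Gamma$ be a connected subgraph such that each connected component of
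$\Gamma\ssm B$ has only one boundary point. Contracting these components defines a
retraction $\pi_B\colon\Gamma\to B$, and for every rational function $F$ we have
\begin{equation}\label{retr}
\pi_B(\dv(F))=\dv(F_{|B}).
\end{equation}
Moreover, a rational function on $B$ extends to $\Gamma$ with the same divisor. Hence two
divisors on $B$ are equivalent on $B$ if and only if they are equivalent on $\Gamma$.

\begin{Lem}\label{point}
Assume that $G$ has no bridges. If a point $p\in\Gamma$ is equivalent to an $n$-integral
divisor, then $p$ is $n$-integral.
\end{Lem}

\begin{proof}
Let $\dv(F)=p-A$ with $A$ $n$-integral, and suppose that $p$ is not $n$-integral. The
$n$-integral points cut $\Gamma$ into segments of length $1/n$. Along a segment not
containing $p$ the function $F$ is linear, so its increment lies in $\frac1n\ZZ$. Along the
segment containing $p$ the slope jumps by $1$ at $p$, so the increment does not lie in
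$\frac1n\ZZ$. This segment belongs to a cycle, along which the increments must add up to
zero; a contradiction.
\end{proof}

\subsection{Specialization}
Throughout, $K$ is an algebraically closed field, complete with respect to a non-trivial
non-Archimedean absolute value. A \emph{modification} of $\Gamma$ is a metric graph
obtained by attaching finitely many metric trees to $\Gamma$, each at one point.

\begin{defi}
A \emph{lift} of $\Gamma$ is a smooth connected projective curve $X$ over $K$, together
with an identification of a skeleton of $X^{\an}$ with a modification of $\Gamma$.
\end{defi}

The genus of $X$ is allowed to exceed that of $\Gamma$. Retracting $X^{\an}$ onto the
skeleton, and then onto $\Gamma$, we get a map $\tau\colon X(K)\to\Gamma$, which we extend
linearly to divisors. Its image contains all points of type $2$ of $\Gamma$. By the slope
formula \cite[Thm. 5.15]{BPR} and \eqref{retr}, for every $f\in K(X)^*$ the restriction of
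$\log|f|$ to $\Gamma$ is a rational function, and
\begin{equation}\label{slope}
\dv(\log|f|)=\tau(\dv(f)).
\end{equation}

Fix a point $w\in\Gamma$ of type $2$ and a tangent direction at $w$, and let $s(f)$ be the
slope of $\log|f|$ in that direction. The direction corresponds to a point of the residue
curve at $w$, and $-s(f)$ is the order at this point of the reduction of $f/c$, where
$c\in K$ and $|c|=|f(w)|$; see loc.\ cit. For a finite-dimensional subspace
$V\subset K(X)$, these reductions form, with $0$, a vector space of dimension $\dim V$ over
the residue field, by \cite[Lm. 4.3]{AB}. Therefore
\begin{equation}\label{values}
s \text{ takes exactly } \dim V \text{ values on } V\ssm\{0\}.
\end{equation}

The next lemma is a version of the adapted bases of \cite{EH}. The proof is the usual
argument for diagonalizing two norms simultaneously, as in \cite{GI}.

\begin{Lem}\label{basis}
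Let $s$ and $s'$ be the slopes along two tangent directions based at points of type $2$.
Every finite-dimensional subspace $V\subset K(X)$ has a basis on which both $s$ and $s'$
are injective.
\end{Lem}

\begin{proof}
Let $w$ be the base point of the first direction, and set
\[
\nu(f)=(-\log|f(w)|,\,-s(f))\in\RR\times\ZZ .
\]
With the lexicographic order, $\nu$ is a valuation. The above description of $s$ gives two
properties. If $s(f_1),\dots,s(f_k)$ are distinct, then
$\nu(\sum c_if_i)=\min\nu(c_if_i)$. If $s(f)=s(h)$, then $\nu(f-ch)>\nu(f)$ for some
$c\in K^*$. Define $\nu'$ in the same way from $s'$.

We use induction on $k=\dim V$. By \eqref{values}, there are bases $e_1,\dots,e_k$ and
$e'_1,\dots,e'_k$ on which, respectively, $s$ and $s'$ are injective. Number the first so
that $\nu(e_i)-\nu'(e_i)$ is largest for $i=1$, and call this value $\delta$. For
$f=\sum c_ie_i\neq0$ we have
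\begin{equation}\label{max}
\nu'(f)\geq\min\nu'(c_ie_i)\geq\min\nu(c_ie_i)-\delta=\nu(f)-\delta .
\end{equation}
Number the second basis so that $s'(e'_1)=s'(e_1)$, and let $W$ be the span of
$e'_2,\dots,e'_k$. Then $V=Ke_1\oplus W$, the value $s'(e_1)$ is not attained on $W$, and
$\nu'(e_1-h)\leq\nu'(e_1)$ for every $h\in W$.

The value $s(e_1)$ is not attained on $W$ either. Otherwise there would be $h\in W$ with
$\nu(e_1-h)>\nu(e_1)$, and $f=e_1-h$ would contradict \eqref{max}. We conclude by applying
the induction hypothesis to $W$.
\end{proof}

\section{Divisors on a chain of theta graphs}

From now on, $r$ and $d$ are odd positive integers and $g>0$ satisfies $\rho(g,r,d)=0$. We
set
\[
a=r+1,\qquad b=g-d+r,\qquad\text{so that}\qquad g=ab,\qquad d=(a-1)(b+1).
\]
As $a$ is even, so is $g$, and hence so is $b$. Thus $4$ divides $g$, and $d+1<2g$.
Conversely, every positive multiple of $4$ occurs, with $r=1$ and $d=g/2+1$.

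\subsection{The chain}
We use two kinds of graphs, each with two marked vertices $u$ and $v$.

A \emph{cycle block} is a cycle of length $2g$, on which $u$ and $v$ are adjacent.

A \emph{theta block} consists of two vertices $x$ and $y$ joined by two edges, which form a
cycle $C$, and by a path $L$ of length
\[
\ell:=4g+3 .
\]
For $p\in L$ we write $t(p)\in[0,\ell]$ for its distance from $x$ along $L$. The marked
vertices are given by $t(u)=2g$ and $t(v)=2g+2$, as in the picture.
\[
\xymatrix@R=2.2pc@C=3pc{
 & x \ar@/^/@{-}[r]^{1} \ar@/_/@{-}[r]_{1} \ar@{-}[d]_{2g} & y \ar@{-}[d]^{2g+1} & \\
 \ar@{.}[r] & u \ar@{-}[r]_{2} & v \ar@{.}[r] &
}
\]

\begin{defi}
Set $m=g/2-1$. Let $B_0$ and $B_{m+1}$ be cycle blocks and let $B_1,\dots,B_m$ be theta
blocks; denote by $u_i,v_i$ the marked vertices of $B_i$. The graph $G_g$ is obtained by
joining $v_i$ to $u_{i+1}$ by an edge, for $i=0,\dots,m$. We denote by $\Gamma_g$ the
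associated tropical curve.
\end{defi}

The genus of $G_g$ is $2m+2=g$. We think of the blocks as arranged from left to right.

\begin{Lem}\label{theta}
Let $B$ be a theta block.
\begin{enumerate}
\item\label{theta1}
Let $A=\sum c_ip_i$ be a divisor of degree $0$ supported on $L$, and assume
$|\sum c_it(p_i)|<2\ell+1$. Then $A$ is principal if and only if $\sum c_it(p_i)=0$. In
this case a function with divisor $A$ is constant on $C$, and its slope on $L$ immediately
after a point $p\neq y$ is the sum of the $c_i$ such that $t(p_i)\leq t(p)$.
\item\label{theta2}
Let $k$ be an integer with $0<2k<\ell$, and let $p_1,p_2\in B$ satisfy
$p_1-p_2\sim k(u-v)$. Then $p_1,p_2\in L$ and $t(p_2)=t(p_1)+2k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose $A=\dv(F)$. Then $F$ is linear on both edges of $C$, so $c=F(x)-F(y)$ is an
integer, and the slope of $F$ on $L$ after $p$ is $2c+\sum_{t(p_i)\leq t(p)}c_i$.
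Integrating along $L$ we get $-c=2c\ell-\sum c_it(p_i)$, that is,
\[
\sum c_it(p_i)=c(2\ell+1).
\]
Our assumption forces $c=0$. Conversely, if $\sum c_it(p_i)=0$, the slopes in the statement
define a function with divisor $A$. This proves \eqref{theta1}.

Choose $q_1,q_2$ in the interior of $L$ with $t(q_2)=t(q_1)+2k$. By \eqref{theta1} we have
$q_1-q_2\sim k(u-v)$, hence
\[
p_2+q_1=p_1+q_2+\dv(F)
\]
for some $F$. Suppose $p_1\notin L$. Then $q_1\notin\{p_1,q_2\}$, so $F$ is not constant.
Let $M\subsetneq B$ be the locus where $F$ is maximal. At a boundary point of $M$ the order
of $F$ is negative, so the boundary of $M$ lies in $\{p_1,q_2\}$. Since
$B\ssm\{p_1,q_2\}$ is connected and dense, we get $M\subset\{p_1,q_2\}$. But then $F$ has
order at most $-2$ at a point of $M$, which is impossible. Therefore $p_1\in L$, and by the
same argument $p_2\in L$. Now we apply \eqref{theta1} to $p_1-p_2-k(u-v)$.
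\end{proof}

\subsection{Divisors of prescribed rank}
Let us check that $G_g$ has the divisors predicted by Baker's conjecture for our $r$ and
$d$. This will not be used in the following sections.

\begin{Prop}\label{exist}
The graph $G_g$ has a divisor of degree $d$ and rank at least $r$.
\end{Prop}

\begin{proof}
By Riemann--Roch, passing to the residual divisor exchanges $a$ and $b$, so we may assume
$a\leq b$. Divide the blocks into consecutive subchains $R_1,\dots,R_a$, where $R_1$ has
genus $b-1$, $R_a$ has genus $b+1$, and the others have genus $b$. Each of
$R_2,\dots,R_a$ contains $b/2$ theta blocks. Let $z_j$ be the vertex $u$ of the first block
of $R_j$, and set
\[
D=(b+1)(z_2+\dots+z_a).
\]
Then $D$ has degree $d$. Let $E\geq 0$ have degree $a-1$, and let $e_j$ be its degree on
$R_j$. Let $j$ be the least index such that $e_1+\dots+e_j\leq j-1$. Then $e_j=0$ and
$E=E^-+E^+$, where $E^-$ has degree $j-1$ and lies to the left of $R_j$, while $E^+$ has
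degree $a-j$ and lies to the right. It suffices to show that
\[
D^-=(b+1)(z_2+\dots+z_j)-E^-\quad\text{and}\quad D^+=(b+1)(z_{j+1}+\dots+z_a)-E^+
\]
are equivalent to effective divisors. Recall that the two ends of a bridge are equivalent.

If $j=1$ then $D^-=0$. Otherwise $D^-$ is equivalent to a divisor of degree $(j-1)b$ on the
part of the chain to the left of $R_j$. This part has genus $(j-1)b-1$, so we are done by
Riemann--Roch.

If $j=a$ then $D^+=0$. Otherwise $D^+$ has degree $(a-j)b$ and is supported on the part $R$
of the chain to the right of $R_j$, which has genus $(a-j)b+1$. Assume first that some
theta block $B$ of $R$ contains no point of $E$, say $B\subset R_{j+h}$. Moving points
across bridges, we give degree $1$ to $B$, and to every other block of $R$ a degree equal
to its genus. On those other blocks Riemann--Roch applies. On $B$ we have the divisor
$cu+(1-c)v$, with
\[
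c=h(b+1)-e-\gamma,
\]
where $e$ is the degree of $E^+$ to the left of $B$, and $\gamma$ is the genus of the part
of $R$ to the left of $B$. As $0\leq e<a$, $\ 0<h<a$ and $(h-1)b\leq\gamma\leq hb$, we have
$|c|<a+b\leq g$. Hence $2g+2-2c\in[0,\ell]$ and, by Lemma~\ref{theta}\eqref{theta1}, the
divisor $cu+(1-c)v$ is equivalent to the vertex of $L$ with this coordinate.

If every theta block of $R$ contains a point of $E$, then $(a-j)b/2\leq a-j$, so $a=b=2$.
In this case $D-E$ is a divisor of degree $2$ on the only theta block, and Riemann--Roch
applies again.
\end{proof}

\section{Linear series on lifts of the chain}

In this section $X$ is a lift of $\Gamma_g$. The points $x$ and $y$ of a theta block have
valence $3$, hence are of type $2$, and they are at distance $1$. It follows that $1$ lies
in the value group of $K$. As this group is divisible, every point of $\Gamma_g$ at
rational distance from the vertices is of type $2$.

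\subsection{A well-spacedness condition}
Fix a theta block and real numbers $0\leq\theta<\theta'<2g$. Let $p\in L$ be the point with
$t(p)=\theta$, and set
\[
Z=C\cup\{q\in L:\ t(q)\leq\theta\ \text{ or }\ t(q)\geq\ell-\theta'\}.
\]
So $Z$ is the cycle $C$ with two legs, and $p$ is the end of the shorter one. Notice that
$Z$ contains neither $u$ nor $v$. The following is the case of well-spacedness that we
need; we prove it directly, in any residue characteristic.

\begin{Lem}\label{spaced}
There is no $f\in K(X)^*$ with the following three properties.
\begin{enumerate}[(a)]
\item No pole of $f$ specializes to a point of $Z$.
\item $\log|f|$ is constant on $Z$.
\item The slope of $\log|f|$ at $p$, in the direction leaving $Z$, is $1$.
\end{enumerate}
The same holds with the roles of $x$ and $y$ exchanged.
\end{Lem}

\begin{proof}
Suppose that $f$ exists, and scale it so that $\log|f|=0$ on $Z$. Let $z$ be the mid-point
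of an edge of $C$, and choose $P\in X(K)$ with $\tau(P)=z$. By (a), $P$ is not a pole of
$f$. Set $c=f(P)$ and
\[
H=\log|f-c| .
\]
The function $f-c$ has the same poles as $f$ and vanishes at $P$. Hence, by \eqref{slope},
\begin{equation}\label{sub}
\ord_q(H)\geq0\ \text{ for every } q\in Z,\qquad\qquad \ord_z(H)\geq1 .
\end{equation}
In particular $H$ is convex along the two legs and along the two edges of $C$. We have
$|c|\leq1$, for otherwise $H$ would be constant near $z$. Therefore $H\leq0$ on $Z$.
Immediately beyond $p$ we have $|f|>1$, so there $H=\log|f|$. Thus $H(p)=0$, and $H$ leaves
$Z$ at $p$ with slope $1$.

Let $s_x$ and $s_y$ be the outgoing slopes of $H$ along $L$ at $x$ and $y$. By \eqref{sub},
all slopes of $H$ from $x$ towards $p$ are at most $1$, hence
\[
s_x\leq1,\qquad\qquad H(x)\geq-\theta .
\]
Let $A$ be the part of $\dv(H)$ supported on $C$. By \eqref{sub} we have $A\geq z$, and on
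$C$ we have
\[
\dv(H_{|C})=A-s_xx-s_yy .
\]
If $A$ had degree $1$, then $z$ would be equivalent to an integral divisor on $C$, against
Lemma~\ref{point}. So $s_x+s_y\geq2$, and therefore $s_y\geq1$. As $H$ is convex and
non-positive on the leg at $y$, we obtain
\[
H(y)\leq-\theta'<-\theta\leq H(x).
\]
By convexity, the outgoing slope of $H$ at $x$ along each edge of $C$ is negative. Hence
$\ord_x(H)\leq s_x-2<0$, which contradicts \eqref{sub}. The argument is symmetric in $x$
and $y$.
\end{proof}

\subsection{Crossing a block}
Let $D$ be a divisor of degree $d$ on $X$, and let $V\subset H^0(X,\mathcal O(D))$ be a
subspace of dimension $r+1$. For the rest of this section we assume that
\begin{equation}\label{odd}
[\tau(D)]\ \text{ is $n$-integral for some odd } n .
\end{equation}

To treat all the blocks in the same way, we enlarge the skeleton by two segments of length
$1$, attached at $u_0$ and at $v_{m+1}$. We add them to $\Gamma_g$, and let $\tau$ denote
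the specialization to the resulting chain. This does not affect \eqref{slope} or
\eqref{odd}. Let $w_0$ be the free end of the first segment, and set $w_i=v_{i-1}$ for
$i=1,\dots,m+2$. Let $\Gamma^i$ be the part of the chain lying to the left of the bridge
that starts at $w_i$, including $w_i$. Thus $\Gamma^{i+1}\ssm\Gamma^i$ is the union of
$B_i$ and the open bridge preceding it.

For $f\in V\ssm\{0\}$ we define
\[
D_f=\tau(D+\dv(f))\geq0,\qquad\qquad \lambda_i(f)=\deg\,(D_f)_{|\Gamma^i}.
\]
Summing \eqref{slope} over $\Gamma^i$, we see that $\lambda_i(f)$ is the slope of
$\log|f|$ at $w_i$ along the bridge, plus a constant independent of $f$. So, by
\eqref{values}, the set
\[
S_i:=\{\lambda_i(f):\ f\in V\ssm\{0\}\}\subset\{0,\dots,d\}
\]
has exactly $r+1$ elements.

Fix a block $B=B_i$, and write $\lambda=\lambda_i$ and $\lambda'=\lambda_{i+1}$. We have
\begin{equation}\label{aspect}
\pi_B(D_f)=\lambda(f)u+E_f+(d-\lambda'(f))v,
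\end{equation}
where $E_f$ is an effective divisor on $B$, of degree
\[
\mu(f):=\lambda'(f)-\lambda(f).
\]
By \eqref{retr} and \eqref{odd}, the divisors \eqref{aspect} all belong to the same class
on $B$, and this class is $n$-integral.

If $\mu(f)\leq1$, we call $\lambda(f)$ and $\lambda'(f)-1$ the \emph{indices} of $f$. They
coincide if $\mu(f)=1$, and they are consecutive if $\mu(f)=0$. For each index $\kappa$ of
$f$ there is a point $p\in B$ such that
\begin{equation}\label{index}
\pi_B(D_f)=\kappa u+p+(d-1-\kappa)v .
\end{equation}
Indeed, $p=E_f$ if $\mu(f)=1$, while $p$ is $u$ or $v$ if $\mu(f)=0$.

\begin{Lem}\label{close}
Let $B$ be a theta block, and let $f_1,f_2\in V\ssm\{0\}$ satisfy
$\mu(f_1),\mu(f_2)\leq1$. If $\kappa_1$ is an index of $f_1$ and $\kappa_2$ is an index of
$f_2$, then $|\kappa_1-\kappa_2|\leq1$.
\end{Lem}

\begin{proof}
By contradiction, suppose $k=\kappa_2-\kappa_1\geq2$. Indices lie between $-1$ and $d$, so
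$k\leq d+1<2g$ and $2k<\ell$. Let $p_1,p_2$ be the points given by \eqref{index}; they are
$n$-integral by Lemma~\ref{point}. Set $F=\log|f_1/f_2|$. By \eqref{retr} and
\eqref{slope},
\begin{equation}\label{divF}
\dv(F_{|B})=p_1-p_2-k(u-v).
\end{equation}
By Lemma~\ref{theta}\eqref{theta2}, the points $p_1,p_2$ lie on $L$ and
$t(p_2)=t(p_1)+2k$. Set $\theta_1=t(p_1)$ and $\theta_2=\ell-t(p_2)$. Then
\[
\theta_1+\theta_2=4g+3-2k
\]
is an odd integer smaller than $4g$. Since $\theta_1,\theta_2\in\frac1n\ZZ$ and $n$ is odd,
we have $\theta_1\neq\theta_2$; moreover, the smaller of the two is less than $2g$.

Assume $\theta_1<\theta_2$. Set $\theta=\theta_1$, choose $\theta'$ with
$\theta<\theta'<\min\{\theta_2,2g\}$, and let $Z$ be as in Lemma~\ref{spaced}. Then $Z$
contains none of $p_2$, $u$, $v$. By \eqref{divF} and Lemma~\ref{theta}\eqref{theta1}, the
function $F$ is constant on $Z$, and it leaves $Z$ at $p_1$ with slope $1$. The poles of
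$f_1/f_2$ specialize to the support of $D_{f_2}$ which, by \eqref{index}, does not meet
$Z$. Thus $f_1/f_2$ contradicts Lemma~\ref{spaced}.

If $\theta_2<\theta_1$, the same argument applies to $f_2/f_1$, with $x$ and $y$ exchanged.
\end{proof}

For a finite set $S\subset\ZZ$ we write
\[
\sigma(S)=\sum_{s\in S}s\qquad\text{and}\qquad\chi(S)=\sum_{s\in S}(-1)^s .
\]

\begin{Prop}\label{cross}
Under the assumption \eqref{odd}, the following hold.
\begin{enumerate}
\item\label{cross1}
If $B_i$ is a cycle block, then $\sigma(S_{i+1})\geq\sigma(S_i)+r$. In case of equality,
$S_{i+1}$ is obtained from $S_i$ by keeping one element fixed and adding $1$ to the others.
\item\label{cross2}
If $B_i$ is a theta block, then $\sigma(S_{i+1})\geq\sigma(S_i)+2r$. In case of equality,
$\chi(S_{i+1})=\chi(S_i)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma~\ref{basis}, there is a basis $f_0,\dots,f_r$ of $V$ on which both $\lambda$ and
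$\lambda'$ are injective. So the $\lambda(f_j)$ are the elements of $S_i$, the
$\lambda'(f_j)$ are the elements of $S_{i+1}$, and
\[
\sigma(S_{i+1})-\sigma(S_i)=\sum_{j=0}^r\mu(f_j).
\]

Let $B_i$ be a cycle block. If $\mu(f_j)=\mu(f_h)=0$ with $j\neq h$, then \eqref{aspect}
gives $k(u-v)\sim0$ with $0<|k|\leq d$. This is impossible, as the class of $u-v$ has order
$2g>d$. Hence at most one of the $\mu(f_j)$ vanishes, and \eqref{cross1} follows.

Let $B_i$ be a theta block, and set $J=\{j:\ \mu(f_j)\leq1\}$. If $J$ has at most one
element, then $\sum\mu(f_j)\geq2r$. Equality means that one of the $\mu(f_j)$ is $0$ and
the others are $2$, and then $\chi$ does not change.

Assume now that $J$ contains two distinct elements $j$ and $h$. We claim that
$\mu(f_j)=1$. If not, set $s=\lambda(f_j)=\lambda'(f_j)$, so that the indices of $f_j$ are
$s-1$ and $s$. By Lemma~\ref{close}, both $\lambda(f_h)$ and $\lambda'(f_h)-1$ belong to
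$\{s-1,s\}$. But $\lambda(f_h)\neq s$ and $\lambda'(f_h)\neq s$, by the choice of the
basis. Hence $\lambda(f_h)=s-1$ and $\lambda'(f_h)=s+1$, which contradicts $h\in J$. The
claim is proved.

Therefore $\mu(f_j)=1$ for all $j\in J$. The integers $\lambda(f_j)$, for $j\in J$, are
distinct and, by Lemma~\ref{close}, any two of them differ by $1$. So $J$ has exactly two
elements, and again $\sum\mu(f_j)\geq2r$. In case of equality we have $\mu(f_j)=2$ for
$j\notin J$. The two elements of $J$ give consecutive integers both in $S_i$ and in
$S_{i+1}$, so they contribute zero to $\chi(S_i)$ and to $\chi(S_{i+1})$. This proves
\eqref{cross2}.
\end{proof}

\section{Non-existence of integral specializations}

We can now prove our main result.

\begin{Thm}\label{main}
Let $r$ and $d$ be odd positive integers, and let $g>0$ satisfy $\rho(g,r,d)=0$. Let $X$ be
any lift of $\Gamma_g$, and let $D$ be a divisor on $X$ with
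\[
\deg D\leq d\qquad\text{and}\qquad h^0(X,\mathcal O(D))\geq r+1 .
\]
Then the class of $\tau(D)$ is not $n$-integral for any odd $n$. In particular, it is not
the class of a divisor on $G_g$.
\end{Thm}

\begin{proof}
Suppose that $[\tau(D)]$ is $n$-integral with $n$ odd. Adding to $D$ points which
specialize to a vertex, we may assume $\deg D=d$. Choose $V$ of dimension $r+1$, and let
$S_0,\dots,S_{m+2}$ be as in the previous section. Each of these sets consists of $r+1$
integers between $0$ and $d$. Adding the inequalities of Proposition~\ref{cross} over all
blocks, we get
\[
rg\leq\sigma(S_{m+2})-\sigma(S_0)\leq(r+1)(d-r).
\]
The two ends are equal, because $\rho(g,r,d)=0$. Therefore equality holds in
Proposition~\ref{cross} for every block, and
\[
S_0=\{0,1,\dots,r\},\qquad\qquad S_{m+2}=\{d-r,\dots,d\}.
\]

We apply Proposition~\ref{cross}\eqref{cross1} to the two cycle blocks. Since $S_1$ has
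$r+1$ elements, the element of $S_0$ which stays fixed must be $0$. Likewise, the element
which stays fixed in passing from $S_{m+1}$ to $S_{m+2}$ must be $d$. Hence
\[
S_1=\{0\}\cup\{2,\dots,r+1\},\qquad\qquad S_{m+1}=\{d-r-1,\dots,d-2\}\cup\{d\}.
\]
As $r+1$ is even, $\chi$ vanishes on any set of $r+1$ consecutive integers. The set $S_1$
is obtained from such a set by replacing $1$ with $0$, and $S_{m+1}$ by replacing $d-1$
with $d$. As $d$ is odd,
\[
\chi(S_1)=2\qquad\text{and}\qquad\chi(S_{m+1})=-2 .
\]
On the other hand, Proposition~\ref{cross}\eqref{cross2} gives
$\chi(S_1)=\chi(S_2)=\dots=\chi(S_{m+1})$. This contradiction proves the theorem.
\end{proof}

We keep the same $g,r,d$, and turn to regular smoothings.

\begin{Cor}\label{dvr}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field, and
let $K_0$ be its fraction field. Let $\mathcal X$ be a regular semistable curve over $R$,
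with smooth generic fiber $X_0$, whose special fiber has dual graph $G_g$. Then $X_0$ has
no $g^r_d$ over $K_0$, nor over any extension of $K_0$ of odd degree. In particular, the
gonality of $X_0$ over $K_0$ is at least $g/2+2$.
\end{Cor}

\begin{proof}
Let $K$ be the completion of an algebraic closure of $K_0$, normalized so that a
uniformizer of $R$ has valuation $1$. Then $(X_0)_K$ is a lift of $\Gamma_g$. Let $K_1/K_0$
have odd degree, so that its ramification index $n$ is odd. The base change of
$\mathcal X$ to the valuation ring of $K_1$ has a regular semistable resolution, whose dual
graph is obtained by dividing each edge of $G_g$ into $n$ parts. For a divisor $D$ defined
over $K_1$, the line bundle $\mathcal O(D)$ extends to this regular model. By
\cite[Thm. 2.6]{KRZ}, the multidegree of the extension on the special fiber is linearly
equivalent to $\tau(D)$. Hence $[\tau(D)]$ is $n$-integral, and Theorem~\ref{main} applies.
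The last statement is the case $r=1$, $d=g/2+1$.
\end{proof}

Since Theorem~\ref{main} does not restrict the genus of $X$, it applies to all finite
harmonic morphisms, with or without a Riemann--Hurwitz condition. These include the
morphisms of \cite{DV} and \cite{V}.

\begin{Cor}\label{harm}
Let $g$ be a positive multiple of $4$. Let $\varphi\colon\Gamma'\to T$ be a finite harmonic
morphism of degree at most $g/2+1$ from a modification of $\Gamma_g$ onto a metric tree.
Then the class of the retraction to $\Gamma_g$ of a fiber of $\varphi$ is not $n$-integral
for any odd $n$.
\end{Cor}

\begin{proof}
Take $K$ with value group $\RR$ and residue characteristic $0$. By
\cite[Thm. 3.11]{ABBR2}, there are a smooth projective curve $X$ over $K$, of some genus,
having $\Gamma'$ as a skeleton, and a finite morphism $X\to\mathbb P^1$ of the same degree
as $\varphi$ which induces $\varphi$ on skeleta. Specialization commutes with pull-back of
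divisors (see \cite{ABBR1}), so a fiber $D$ of this morphism specializes to a fiber of
$\varphi$. All fibers of $\varphi$ are equivalent, and $h^0(X,\mathcal O(D))\geq2$. We
conclude by Theorem~\ref{main}, with $r=1$ and $d=g/2+1$.
\end{proof}

\begin{rem}
Some parity hypothesis is necessary in Theorem~\ref{main}. Indeed, let $g$ be even, let
$X_0$ be a curve of genus $g$ over $K_0$ with a regular semistable model, and assume that
$W^1_{g/2+1}(X_0)$ is finite. The length of this scheme is the Catalan number
\[
\frac{1}{g/2+1}\binom{g}{g/2},
\]
which is odd when $g+2$ is a power of $2$. In that case $X_0$ has a pencil of degree
$g/2+1$ over an extension of odd degree, and this pencil specializes to an $n$-integral
class with $n$ odd, whatever the dual graph is. We do not know whether there are graphs
with the property of Theorem~\ref{main}, for $r=1$, in the remaining genera
$g\equiv2 \pmod 4$.
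\end{rem}

\end{document}
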